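\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\multicut}{\textsc{Multicut}}
\newcommand{\dagmulticut}{\textsc{Multicut in DAGs}}
\newcommand{\terms}{\mathcal{T}}

\begin{document}
\title{Multicut in directed acyclic graphs without shadow removal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \dagmulticut{} we are given a directed acyclic graph with $r$ terminal pairs $(s_i,t_i)$, and we have to destroy all $s_it_i$-paths by deleting at most $p$ nonterminal vertices. Kratsch, Pilipczuk, Pilipczuk and Wahlstr\"om~\cite{kppw} solved this problem in time $O^*(2^{O(r^2p+r2^{O(p)})})$, using shadow removal and a sequence of branching and reduction rules. We give a short proof of their theorem that relies on nothing beyond the augmenting path algorithm for maximum flow. The algorithm has one rule: compute a small set of candidates, and branch on which of them to delete. It is also faster, taking time $(p+1)^{O(p^2)}r^{2p+1}(n+m)$ on graphs with $n$ vertices and $m$ arcs.
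\end{abstract}

\section{Introduction}

A problem with a parameter $k$ is \emph{fixed-parameter tractable} (FPT) if instances of size $N$ can be solved in time $f(k)N^{O(1)}$ for a computable function $f$; we abbreviate such a bound to $O^*(f(k))$. Graph cut problems, parameterized by the size of the cutset, have been a rich source of techniques for designing algorithms of this kind.

Two of these techniques matter here. The first is that of \emph{important separators}, due to Marx~\cite{marx} and sharpened by Chen, Liu and Lu~\cite{cll}. It applies when a part of the solution separates two known sets and can be pushed towards one of them. The second, \emph{shadow removal}, helps when it is not known which vertices the solution cuts off, and covers all of them at once by random sampling. Marx and Razgon~\cite{mr} invented it to prove that undirected \multicut{} is FPT, a result obtained independently by Bousquet, Daligault and Thomass\'e~\cite{bdt}. Chitnis, Hajiaghayi and Marx~\cite{chm} carried the technique over to directed graphs.

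In general directed graphs, \multicut{} is FPT for two terminal pairs~\cite{chm}, has a randomized FPT algorithm for three~\cite{three}, and is $W[1]$-hard for four~\cite{pw}. Acyclic graphs behave better. Kratsch, Pilipczuk, Pilipczuk and Wahlstr\"om~\cite{kppw} proved that on DAGs the problem is FPT when parameterized by the size of the cutset together with the number of pairs, and $W[1]$-hard when parameterized by the former alone. Their algorithm interleaves shadow removal with several other branching steps. Shadow removal itself has since been made more efficient by Chitnis et al.~\cite{cchm} and, recently, by Chu et al.~\cite{chu}. These results improve one subroutine, however, and we are not aware of an earlier proof for DAGs that departs from the scheme of~\cite{kppw}.

\paragraph{Our results.} We give an elementary algorithm for the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
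\dagmulticut{} \hfill \textbf{Parameter:} $p+r$\\
\textbf{Input:} A DAG $G$ with $n$ vertices and $m$ arcs, pairs $\terms=\{(s_i,t_i):1\le i\le r\}$ of vertices called terminals, and an integer $p$.\\
\textbf{Question:} Can one delete at most $p$ nonterminal vertices so that no $s_it_i$-path remains for any $i$?
\end{minipage}}
\medskip

\noindent We assume that $p,r\ge1$ in the input, as otherwise graph search solves the problem.

\begin{theorem}\label{thm:main}
\dagmulticut{} has a deterministic algorithm with running time $(p+1)^{O(p^2)}\,r^{2p+1}(n+m)$. In particular, it is solvable in time $O^*(2^{O(r^2p+r2^{O(p)})})$.
\end{theorem}

The second sentence is the main theorem of~\cite{kppw}. It follows from the first because $p^2\log(p+1)\le2^{O(p)}$ and $p\log r\le r^2p$.

The original proof (we refer to its arXiv version) uses six branching rules and four reduction rules. It follows a lexicographically minimum solution through seven modified graphs, measures progress by a potential function, and imports the derandomized sampling theorem of~\cite{chm}. Our proof needs none of this machinery. It consists of one lemma on cuts between a set and a vertex, proved directly from maximum flow, and one exchange argument. The observation behind it is that we need not find all the vertices that a solution cuts off. A single one is enough for pushing, and we can compute a short list that contains a suitable one.

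Several ideas are borrowed. From~\cite{kppw} we take the classification of vertices by the set of sources that reach them, the focus on a minimal class met by the solution, and the choice of a first vertex that loses a source. The exchange is a pushing argument in the manner of~\cite{marx}; in~\cite{kppw} such an argument is applied to vertices in the shadow. Both halves of the cut lemma are known, as we explain in Section~\ref{sec:cuts}. What we add is the marking scheme of Section~\ref{sec:mark}, and the proof that it can replace both the shadow removal and the degree reduction of~\cite{kppw}.

\paragraph{Organization of the paper.} Section~\ref{sec:prel} passes to arc deletion and proves the cut lemma. Theorem~\ref{thm:main} is proved in Section~\ref{sec:alg}, and Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}\label{sec:prel}

All graphs are directed and acyclic, and may have parallel arcs. We write $\|G\|=|V(G)|+|E(G)|$. An arc $(u,w)$ has \emph{tail} $u$ and \emph{head} $w$. For $X\subseteq V(G)$, let $\delta(X)$ be the set of arcs with tail in $X$ and head outside $X$. An \emph{$XY$-path} starts in $X$ and ends in $Y$; it may consist of a single vertex, and we omit braces around singletons. We say that $u$ \emph{reaches} $v$ if there is a $uv$-path. If moreover $u\ne v$, then $u$ is an \emph{ancestor} of $v$. A set of arcs $F$ \emph{separates $X$ from $Y$} if $G\setminus F$ has no $XY$-path.

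It is more convenient to delete arcs than vertices. We call $Z\subseteq E(G)$ a \emph{solution} to $(G,\terms,p)$ if $|Z|\le p$ and $Z$ separates $s_i$ from $t_i$ for every $i$. The translation is standard.

\begin{lemma}\label{lem:arcs}
Given a \dagmulticut{} instance $(G,\terms,p)$, one can construct in time $O(p(n+m))$ a DAG $G'$ such that the answer is YES if and only if $(G',\terms,p)$ has a solution.
\end{lemma}
\begin{proof}
Split each nonterminal $v$ into vertices $v^-,v^+$ joined by an arc $e_v=(v^-,v^+)$. For a terminal $v$, put $v^-=v^+=v$. Replace each original arc $(u,w)$ by $p+1$ parallel arcs $(u^+,w^-)$. Deleting at most $p$ arcs cannot destroy such a bundle, so only deletions of the arcs $e_v$ affect reachability. Deleting $e_v$ corresponds to deleting $v$.
\end{proof}

\subsection{A lemma on small cuts}\label{sec:cuts}

We recall what the augmenting path algorithm provides~\cite{ff}. For disjoint $A,T\subseteq V(G)$, let $\lambda(A,T)$ be the maximum number of arc-disjoint $AT$-paths. In time $O((p+1)\|G\|)$ we find either $p+1$ such paths or a maximum flow of value $\lambda(A,T)\le p$. In the latter case, let $R$ be the set of vertices reachable from $A$ in the residual graph. Then $A\subseteq R\subseteq V(G)\setminus T$ and $|\delta(R)|=\lambda(A,T)$. Moreover,
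\begin{equation}\label{eq:grow}
\lambda(A,T\cup\{u\})>\lambda(A,T)\qquad\text{for every }u\in R\setminus A,
\end{equation}
because a residual path from $A$ to $u$ becomes an augmenting path when $u$ is added to $T$.

Put $\kappa=(p+1)^{p+1}$. The next lemma finds $\kappa$ arcs that account for both things a small set of deletions can do: leave a path from $A$ to a vertex $t$, or destroy all such paths.

\begin{lemma}[\textbf{cut lemma}]\label{lem:cut}
Given $A\subseteq V(G)$ and a vertex $t\notin A$, one can compute in time $O(\kappa\|G\|)$ a set $K=K(A,t)$ of at most $\kappa$ arcs such that the following holds for every set $F$ of at most $p$ arcs.
\begin{enumerate}
\item[(a)] If $F$ does not separate $A$ from $t$, then $G\setminus F$ has an $At$-path whose first arc lies in $K\cap\delta(A)$.
\item[(b)] If $F$ separates $A$ from $t$, then there is a set $R\supseteq A$ such that $\delta(R)\subseteq K$, $|\delta(R)|\le|F|$, and $F$ separates $R$ from $t$.
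\end{enumerate}
\end{lemma}

Both parts are known with better bounds. Part~(a) is a weak form of the theorem of Baswana, Choudhary and Roditty~\cite{bcr} on fault-tolerant reachability, which Lokshtanov et al.~\cite{lmsz} connected to important separators; see also the anti-isolation lemma in~\cite{pw}. Part~(b) is a weak form of the bound on the number of important separators~\cite{marx,cll}. A crude version of the usual branching for important separators proves the two at once.

\begin{proof}
We run the following recursive procedure. Its argument is a set $T$ that contains $t$ and is disjoint from $A$; initially $T=\{t\}$ and $K=\emptyset$.
\begin{itemize}
\item If $\lambda(A,T)>p$, take $p+1$ arc-disjoint $AT$-paths, each shortened to start at its last vertex in $A$. Add their first arcs to $K$.
\item Otherwise, compute $R$ as above and add $\delta(R)$ to $K$. Recurse on $T\cup\{u\}$ for each $u\in R\setminus A$ that is the tail of an arc of $\delta(R)$.
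\end{itemize}
A call that recurses has $1\le\lambda(A,T)\le p$ and at most $p$ children. By~\eqref{eq:grow}, the depth is at most $p$, so there are at most $1+p+\dots+p^p\le(p+1)^p$ calls. Each adds at most $p+1$ arcs and takes time $O((p+1)\|G\|)$. This gives the bounds on size and time.

Now fix $F$. It suffices to establish the conclusion of (a) or that of (b), since each conclusion implies its own hypothesis. Say that a call is \emph{good} if every vertex of its set $T$ reaches $t$ in $G\setminus F$. The initial call is good, so there is a good call with no good child. Consider this call.

If $\lambda(A,T)>p$, then one of the $p+1$ paths avoids $F$. It extends to $t$ in $G\setminus F$, which gives~(a). So assume that the call computes a set $R$. If $F$ separates $R$ from $t$, then it separates $A$ from $T$, as the call is good. Hence $|F|\ge\lambda(A,T)=|\delta(R)|$, which gives~(b). Otherwise, take an $Rt$-path in $G\setminus F$, shortened to start at its last vertex $u$ in $R$. Its first arc lies in $\delta(R)\subseteq K$. We have $u\in A$, or else $T\cup\{u\}$ would be a good child. So this arc also lies in $\delta(A)$, which gives~(a).
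\end{proof}

\section{The algorithm}\label{sec:alg}

\subsection{Levels and marking}\label{sec:mark}

Fix an instance $(G,\terms,p)$ of the arc-deletion problem.

\begin{definition}[\textbf{level}]
For a vertex $v$, let $S(v)=\{i: s_i\text{ reaches }v\text{ in }G\}$. The \emph{level} of $v$ is $h(v)=|S(v)|$. The level of an arc is the level of its tail. An arc $(u,w)$ \emph{crosses} an integer $\ell$ if $h(u)<\ell\le h(w)$.
\end{definition}

If $u$ reaches $v$, then $S(u)\subseteq S(v)$. Thus levels never decrease along a path, and two vertices of a path that have the same level are reached by the same sources.

\begin{definition}[\textbf{marking}]
For each $i$ and each integer $\ell$ with $h(s_i)<\ell\le h(t_i)$, we \emph{mark} the arcs of $K(U_{i,\ell},t_i)$, where
\[U_{i,\ell}=\{u\in V(G): i\in S(u)\text{ and }h(u)<\ell\}.\]
A vertex is \emph{marked} if it is a terminal or an endpoint of a marked arc.
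\end{definition}

Since $h(s_i)\ge1$, at most $r(r-1)\kappa$ arcs are marked, and hence at most $2r^2\kappa$ vertices. The point of marking is that a surviving path can be assumed to cross any prescribed $\ell$ along a marked arc, provided that we disregard deletions at levels below $\ell$.

\begin{lemma}\label{lem:path}
Let $F$ be a set of at most $p$ arcs that does not separate $s_i$ from $t_i$, and let $\ell$ be an integer. Then $G$ has an $s_it_i$-path $P$ that uses no arc of $F$ of level at least $\ell$, and whose arc crossing $\ell$, if there is one, is marked.
\end{lemma}
\begin{proof}
Unless $h(s_i)<\ell\le h(t_i)$, no arc of an $s_it_i$-path crosses $\ell$, and any such path in $G\setminus F$ will do. So assume these inequalities. Then $s_i\in U_{i,\ell}$, and Lemma~\ref{lem:cut}(a) gives a path to $t_i$ in $G\setminus F$ that starts with a marked arc $(u,w)\in\delta(U_{i,\ell})$. As $i\in S(w)$ but $w\notin U_{i,\ell}$, this arc crosses $\ell$. Prepend any $s_iu$-path of $G$; all its arcs have level less than $\ell$.
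\end{proof}

\subsection{Overview of the branching step}

The algorithm applies the following lemma at most $p$ times along each branch.

\begin{lemma}\label{lem:branch}
In time $O(r^2\kappa^2\|G\|)$ one can compute a set $C$ of at most $3r^2\kappa^2$ arcs with the following property: if $(G,\terms,p)$ has a solution and $\emptyset$ is not one, then some solution contains an arc of $C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:arcs}, and solve the resulting instance $(G,\terms,p)$ as follows. If $\emptyset$ is a solution, answer YES. Otherwise, if $p=0$, answer NO. Otherwise compute $C$, recurse on $(G\setminus\{e\},\terms,p-1)$ for every $e\in C$, and answer YES exactly when some recursive call does. This is correct by Lemma~\ref{lem:branch}.

Let $b=3r^2\kappa^2$ for the initial value of $p$. The search tree has at most $b^d$ nodes at depth $d$. A node takes time $O(b\|G\|)$ if $d<p$, and $O(r\|G\|)$ if $d=p$. The total is $O(rb^p\|G\|)$, which is at most $(p+1)^{O(p^2)}r^{2p+1}(n+m)$.
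\end{proof}

The plan for Lemma~\ref{lem:branch} is to look at the lowest level at which a minimal solution deletes an arc. These deletions are needed, so some marked vertex of that level loses a source. Let $v$ be a first such vertex. Its marked ancestors in the level keep all their sources, so the solution must separate them from $v$. By Lemma~\ref{lem:path}, we only have to worry about paths that enter the level at a marked vertex. We may therefore push this part of the solution away from $v$, and by Lemma~\ref{lem:cut}(b) it lands in a small set that we can compute.

\subsection{The exchange argument}

\begin{definition}[\textbf{candidates}]
A vertex is \emph{initial} if it has no in-neighbour of its own level. For a marked vertex $v$, let $A_v$ be the set of those ancestors of $v$ that have level $h(v)$ and are marked or initial. The set $C$ consists of all marked arcs and of the arcs of $K(A_v,v)$ for all marked vertices $v$.
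\end{definition}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
The set $C$ is the union of at most $r^2+2r^2\kappa\le3r^2\kappa$ sets given by Lemma~\ref{lem:cut}. The sets $S(v)$ are found by $r$ graph searches, after which each $U_{i,\ell}$ and each $A_v$ is found in linear time. The bounds on size and time follow.

Let $Z\neq\emptyset$ be an inclusion-wise minimal solution, and let $\ell$ be the lowest level of an arc of $Z$. We may assume that $Z$ contains no marked arc, as otherwise we are done. Call a vertex $u$ \emph{damaged} if some source $s_i$ reaches $u$ in $G$ but not in $G\setminus Z$. An initial vertex of level $\ell$ is not damaged, since the paths that end in it use only arcs of level less than $\ell$.

\medskip\noindent\emph{Step 1: some marked vertex of level $\ell$ is damaged.}
Let $F$ be the set of arcs of $Z$ of level greater than $\ell$. By the minimality of $Z$, there is an $i$ such that $F$ does not separate $s_i$ from $t_i$. Let $P$ be the $s_it_i$-path given by Lemma~\ref{lem:path} for $F$ and $\ell+1$. It avoids $F$ but meets $Z$, so it has a vertex of level $\ell$. Let $u$ be the last one.

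If $u\ne t_i$, then the arc of $P$ leaving $u$ crosses $\ell+1$, so it is marked and does not belong to $Z$. The later arcs of $P$ have level greater than $\ell$, so they do not belong to $Z$ either. Thus, whether or not $u=t_i$, the vertex $u$ is marked and reaches $t_i$ in $G\setminus Z$. As $Z$ is a solution, $s_i$ does not reach $u$ in $G\setminus Z$. Hence $u$ is damaged.

\medskip\noindent\emph{Step 2: pushing.}
Let $v$ be the first damaged marked vertex of level $\ell$ in a topological order of $G$. Then no vertex of $A_v$ is damaged. Also $A_v\ne\emptyset$: the vertex $v$ is not initial, so walking backwards from $v$ within level $\ell$ leads to an initial ancestor.

Choose $j\in S(v)$ such that $s_j$ does not reach $v$ in $G\setminus Z$. Every $a\in A_v$ has $S(a)=S(v)$ and is not damaged, so $s_j$ does reach $a$ in $G\setminus Z$. Therefore $Z$ separates $A_v$ from $v$. Let $D$ be an inclusion-wise minimal subset of $Z$ that does so. Lemma~\ref{lem:cut}(b) gives a set $R\supseteq A_v$ such that $\delta(R)\subseteq C$, $|\delta(R)|\le|D|$, and $D$ separates $R$ from $v$. By minimality, every $e\in D$ lies on an $A_vv$-path that uses no other arc of $D$. Consequently,
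\begin{equation}\label{eq:heads}
\text{the head of every arc of $D$ reaches $v$ in $G\setminus D$, and hence lies outside $R$.}
\end{equation}
Put
\[Z'=(Z\setminus D)\cup\delta(R).\]
Then $|Z'|\le|Z|\le p$. The graph $G$ has a path from $A_v\subseteq R$ to $v\notin R$, so $\delta(R)\ne\emptyset$ and $Z'$ contains an arc of $C$.

\medskip\noindent\emph{Step 3: $Z'$ is a solution.}
Suppose that $Z'$ does not separate $s_i$ from $t_i$ for some $i$, and let $P$ be the $s_it_i$-path given by Lemma~\ref{lem:path} for $Z'$ and $\ell$. It contains an arc $e\in Z$. This arc has level at least $\ell$, so $e\notin Z'$ and therefore $e\in D$.

Let $x$ be the first vertex of $P$ of level at least $\ell$; it comes no later than the tail of $e$. The vertex $x$ is marked, because it is either $s_i$ or the head of the arc of $P$ crossing $\ell$. By~\eqref{eq:heads} and acyclicity, $x$ is an ancestor of $v$, so its level is exactly $\ell$. Thus $x\in A_v\subseteq R$, whereas the head of $e$ lies outside $R$. Between these two vertices, $P$ uses an arc of $\delta(R)\subseteq Z'$. That arc has level at least $\ell$, which contradicts the choice of $P$.
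\end{proof}

\section{Conclusions}\label{sec:conc}

We have seen that \dagmulticut{} can be solved by a search tree of depth $p$ whose only subroutines are graph search and maximum flow. Acyclicity is used in an essential way in Steps~2 and~3, through the choice of a first damaged marked vertex and the properties of its ancestors. It cannot be dropped unless $\mathrm{FPT}=W[1]$, by~\cite{pw}. Under the same assumption, the hardness result of~\cite{kppw} shows that the exponent of $r$ in Theorem~\ref{thm:main} cannot be replaced by a constant. We have not tried to optimize the dependence on $p$, and it would be interesting to know whether time $O^*((pr)^{O(p)})$ is achievable.

\end{document}
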